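# Weierstrass semigroups and pure gaps in Kummer extensions without total ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellanos, Mendoza and Quoos determined Weierstrass semigroups at one and two totally ramified places of a Kummer extension of $K(x)$. Later work treats any number of places, still totally ramified. We remove this restriction. For any number of places in distinct fibres with nested inertia groups, we give a formula for $\ell(\sum a_jQ_j)$ and deduce the gap sets, the two-place minimal generating sets, the semigroup and all pure gaps. Nestedness is automatic for one place and for cyclic extensions of prime power degree. For each place that is not totally ramified, we exclude an explicitly bounded number of positions and assume a lower bound on the characteristic. We show that these hypotheses cannot be dropped and that the bound on the characteristic is sharp. For places of ramification index $m$ or $m/2$ in a general cyclic extension of degree $m$, we solve the problem in every characteristic prime to $m$.

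## 1. Introduction

Let $F$ be a function field of genus $g\ge1$ over an algebraically closed field $K$ of characteristic $p\ge0$. Write $\mathbb N=\{0,1,\dots\}$, $z^+=\max(z,0)$, and
$$i(D)=\dim\Omega(D)=\ell(D)-\deg D+g-1 .$$

The Weierstrass semigroup $H(Q_1,\dots,Q_n)$ consists of those $a\in\mathbb N^n$ for which $D=\sum a_jQ_j$ is the pole divisor of a function. The tuple $a$ is a *pure gap* if $\ell(D)=\ell(D-Q_j)$ for all $j$. The gap set at $Q$ is $G(Q)=\mathbb N\setminus H(Q)$. The *minimal generating set* $\Gamma(Q_1,Q_2)$ consists of the pairs $(\beta,\beta')$ with $\beta\in G(Q_1)$ and $\beta'$ minimal such that $(\beta,\beta')\in H(Q_1,Q_2)$.

### 1.1 Previous results

For $y^m=\prod(x-\alpha_k)^{\lambda_k}$ with $\gcd(m,\sum\lambda_k)=1$, Castellanos, Mendoza and Quoos [3], building on [1], found $G(Q)$ at every totally ramified place and $\Gamma$ at certain pairs of such places. They also recovered the pure gaps at two places from $\Gamma$; this was extended to several places in [4].

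The totally ramified case is now settled. Gap sets were found by Cotterill, Mendoza and Speziali [6]. Semigroups at many places were found by Castellanos, Mendoza and Tizziotti [5] and by Zhang and Zhao [12], and pure gaps at many places by Zhang and Zhao [11]. The divisors involved are all Galois invariant, and Maharaj's theorem [8] computes $\ell(D)$ for every invariant $D$.

A nonzero multiple of a place that is not totally ramified is not invariant. At such a place, the best general result I know is [6, Prop. 3.5], which lists some of the gaps. Complete answers exist for special curves; see for example [2].

### 1.2 Notation

A *type* is a finite subgroup $X\subset(\mathbb Q/\mathbb Z)^r$, of order $m$ with $p\nmid m$, whose elements have coordinate sum $0$. For $\chi\in X$, let $\mu_k(\chi)\in[0,1)$ represent its $k$-th coordinate, and put
$$|\chi|=\sum_k\mu_k(\chi),\qquad t(\chi)=(|\chi|-1)^+,\qquad X_k=\{\chi:\mu_k(\chi)=0\},\qquad e_k=[X:X_k].$$
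Then $\mu_k$ identifies $X/X_k$ with $\{0,1/e_k,\dots,(e_k-1)/e_k\}$. For $S\subseteq X$ put $T(S)=\sum_{\chi\in S}t(\chi)$.

For distinct $\alpha_1,\dots,\alpha_r\in\mathbb P^1(K)$, consider the Kummer extension
$$F=\bigoplus_{\chi\in X}K(x)\,y_\chi,\qquad y_\chi^m=\prod_{\alpha_k\ne\infty}(x-\alpha_k)^{m\mu_k(\chi)}.$$
Every abelian extension of $K(x)$ of degree not divisible by $p$ has this form. The ramification index above $\alpha_k$ is $e_k$, and we allow $e_k=1$. The inertia field above $\alpha_k$ is $F_k=\bigoplus_{\chi\in X_k}K(x)y_\chi$. The genera of $F$ and $F_k$ are $g=T(X)$ and $g_k=T(X_k)$.

For a cyclic extension $y^m=\prod(x-\alpha_k)^{\lambda_k}$, include $\infty$ among the $\alpha_k$, with multiplicity minus the sum of the others. Then $X=\mathbb Z/m$, $\mu_k(s)$ is the fractional part of $s\lambda_k/m$, and $e_k=m/\gcd(m,\lambda_k)$.

Fix $n\le r$ and mark a place $Q_j$ above $\alpha_j$ for each $j\le n$. Call the marking *nested* if
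$$X_0:=\{0\}\subseteq X_1\subseteq\dots\subseteq X_n .$$
In the cyclic case this means $e_n\mid e_{n-1}\mid\dots\mid e_1$. After renumbering, nestedness always holds in the following cases:

- at most one marked place is not totally ramified;
- $X$ is cyclic of prime power order;
- $F$ is given by $y^m=f(x)$ with $f$ squarefree.

For $a\in\mathbb N^n$ and a coset $C\in X/X_j$, put $c_j(C)=\lfloor\mu_j(C)+a_j/e_j\rfloor$. For a nested marking, define
$$b_0(\{\chi\})=t(\chi),\qquad b_j(C)=\sum_{\substack{C'\in X/X_{j-1}\\ C'\subseteq C}}b_{j-1}(C')^+-c_j(C),\qquad \Phi(a)=\sum_{C\in X/X_n}b_n(C)^+ .$$
We show in Section 3 that
$$\Phi(a)=\max_{S\subseteq X}\Big(T(S)-\sum_{j=1}^n\ \sum_{C\in X/X_j,\ C\cap S\neq\emptyset}c_j(C)\Big).\tag{1}$$

### 1.3 New results

**Theorem A.** *Suppose the marking is nested and that, for each $j\le n$,*
$$g_j\le1,\qquad\text{or}\qquad p=0,\qquad\text{or}\qquad e_j(p+1)>2g-2.\tag{2}$$
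*Choose $\alpha_{n+1},\dots,\alpha_r$ arbitrarily, and then $\alpha_1,\dots,\alpha_n$ in this order, all distinct. There are sets $E_j\subset\mathbb P^1(K)$, depending only on the points chosen before $\alpha_j$, with*
$$|E_j|\le N_j:=g_j\,g^2\binom{2g+j-3}{j-1}\prod_{k<j}\frac m{e_k},$$
*and with the following property. If $\alpha_j\notin E_j$ for all $j\le n$, then for every choice of the places $Q_j$,*
$$\ell\Big(\sum_ja_jQ_j\Big)=\sum_ja_j+1-g+\Phi(a)\qquad\text{for all }a\in\mathbb N^n.\tag{3}$$
*The inequality $\ge$ in (3) holds without (2) and for all positions of the $\alpha_k$.*

For $C\in X/X_j$ put
$$G_j(C)=\{e_j(u-\mu_j(C)):u=1,\dots,T(C)\}.$$
Different cosets give different residue classes modulo $e_j$. If $U$ is a union of cosets of $X_j$, let $G_j(U)$ be the union of the corresponding sets. It has $T(U)$ elements.

**Corollary B.** *Whenever (3) holds, so do the following statements.*

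1. *$G(Q_j)=G_j(X)$.*
2. *For $j<k\le n$, the set $\Gamma(Q_j,Q_k)$ is the union, over $C\in X/X_k$, of the graphs of the decreasing bijections $G_j(C)\to G_k(C)$.*
3. *Given $a\in\mathbb N^n$, let $C_j\in X/X_j$ be the coset with $\mu_j(C_j)+a_j/e_j\in\mathbb Z$. Call $j$ blocked if $a_j\ge1$ and $b_k(C_j+X_k)\ge0$ for $k=j,\dots,n$. Then $a\in H(Q_1,\dots,Q_n)$ if and only if no $j$ is blocked, and $a$ is a pure gap if and only if every $j$ is blocked.*

If $Q_j$ is totally ramified, then $g_j=0$, so (2) holds and $E_j=\emptyset$. The totally ramified case of [3] and its successors is therefore included with no extra hypothesis. At any other place, [6, Prop. 3.5] gives, for all positions of the $\alpha_k$, the first $\max_{\chi\in C}t(\chi)$ elements of $G_j(C)$. Under our hypotheses, Corollary B gives all $\sum_{\chi\in C}t(\chi)$ of them.

Theorem A also applies over finite fields, since Riemann–Roch dimensions are unchanged by constant field extension. Under (2), with $q\ge r$, the proportion of $r$-tuples of distinct points of $\mathbb P^1(\mathbb F_q)$ for which (3) fails is at most $\sum_j N_j/(q+2-r)$.

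The next theorem needs no lower bound on $p$, and it allows two places in the same fibre.

**Theorem C.** *Let $X$ be cyclic of even order $m$, and let $\eta\in X$ have order $2$. For $(\alpha_1,\dots,\alpha_r)$ in a dense Zariski open subset of $K^r$, the following holds. Let $D$ be any effective divisor supported above the points $\alpha_k$ with $e_k\in\{m,m/2\}$. Let $a_k$ and $a_k'$ be the largest and smallest coefficients of $D$ above $\alpha_k$, and put*
$$n_k(\chi)=\Big\lfloor\mu_k(\chi)+\frac{a'_k}{e_k}\Big\rfloor,\qquad \kappa_k(\chi)=\Big\lfloor\mu_k(\chi)+\frac{a_k}{e_k}\Big\rfloor-n_k(\chi),\qquad \tau(\chi)=|\chi|-1-\sum_kn_k(\chi).$$
*Then $\kappa_k(\chi)=\kappa_k(\chi+\eta)$, and*
$$i(D)=\sum_{\{\chi,\chi+\eta\}\in X/\langle\eta\rangle}\Big(\tau(\chi)^++\tau(\chi+\eta)^+-\sum_k\kappa_k(\chi)\Big)^+.\tag{4}$$
*In particular, if all marked places have index $m$ or $m/2$, then (3) and Corollary B hold for general $\alpha_k$ without hypothesis (2).*

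For $m=4$, this covers every set of ramified places in every odd characteristic.

**Theorem D (sharpness).**

1. *Let $n=1$, let all $e_k\ge2$, and suppose $\sum_k(\frac12-\frac1{e_k})\ge\frac32$ (for example, nine of the $e_k$ are at least $3$). Suppose $p=0$ or $e_1p>2g-2$, and fix any $\alpha_2,\dots,\alpha_r$. Then $G(Q_1)$ is independent of $\alpha_1$ if and only if $g_1=0$.*
2. *For every prime $p\equiv-1\pmod{10}$, there is a cyclic type with $n=1$ and $e_1(p+1)=2g-2$ for which (3) fails for every choice of the $\alpha_k$.*
3. *There is a cyclic type with $n=2$ and $(e_1,e_2)=(4,5)$ for which (3), with $\Phi$ defined by (1), fails for every choice of the $\alpha_k$, even when $p=0$.*

By part 1, an exceptional set of positions is unavoidable: beyond total ramification, the gap set is generally not a function of $m$ and the $\lambda_k$ alone. We do not solve the non-nested case. Several places in one fibre are treated only in Theorem C.

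**Method.** Splitting differentials at a fixed point into eigenspaces goes back to Lewittes [7]; see also [10]. We use it in the form of [8], together with the classical Wronskian argument [9]. The main observation is that the resulting linear systems on the inertia field $F_j$ do not depend on $\alpha_j$. Moving $\alpha_j$ changes $F$, but on $F_j$ it only moves a point of a fixed curve carrying fixed linear systems. Nestedness allows this to be iterated.

## 2. Two lemmas

Put $F_0=K(x)$ and $e_0=m$, so that $[F:F_j]=e_j$ for all $j\ge0$. Let $W_j$ be a canonical divisor of $F_j$. For $S\subseteq X$, put
$$\Omega_S=\bigoplus_{\chi\in S}K(x)\frac{dx}{y_\chi},\qquad i_S(D)=\dim(\Omega(D)\cap\Omega_S).$$
For a coset $C=\chi+X_j$ we have $\Omega_C=y_\chi^{-1}F_j\,dx$. These spaces are the eigenspaces of $\operatorname{Gal}(F/F_j)$ on the differentials of $F$. Hence, if $D$ is invariant under this group and $U$ is a union of cosets of $X_j$, then
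$$i_U(D)=\sum_{C\in X/X_j,\ C\subseteq U}i_C(D).\tag{5}$$

For such $D$, define a divisor $A_j(D,\chi)$ of $F_j$ by
$$v_P(A_j(D,\chi))=\left\lfloor\frac{v_Q(D+\operatorname{div}y_\chi)}{e(Q|P)}\right\rfloor .$$
By invariance, the right side does not depend on the place $Q$ of $F$ above $P$.

**Lemma 1** (cf. [8]). *Let $A=A_j(D,\chi)$ and $C=\chi+X_j$. Then*
$$\mathcal L(D)\cap y_\chi F_j=y_\chi\mathcal L(A),\qquad \Omega(D)\cap\Omega_C=y_\chi^{-1}\Omega_{F_j}(A).$$
*In particular $i_C(D)=\ell(W_j-A)$. Moreover,*
$$e_j\deg(W_j-A)\le 2g-2-\deg D.$$

*Proof.* Put $\varepsilon=e(Q|P)$ and $s=v_Q(D+\operatorname{div}y_\chi)$. For $f\in F_j$, the condition $\varepsilon v_P(f)\ge-s$ is equivalent to $v_P(f)\ge-\lfloor s/\varepsilon\rfloor$. This gives the first equality.

For a nonzero differential $\xi$ of $F_j$, tameness gives $v_Q(\xi)=\varepsilon v_P(\xi)+\varepsilon-1$. So $v_Q(\xi)\ge s$ is equivalent to $v_P(\xi)\ge\lfloor s/\varepsilon\rfloor$. This gives the second equality.

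Finally, $\varepsilon(v_P(\xi)-\lfloor s/\varepsilon\rfloor)\le v_Q(\xi)-s$. Summing over all $Q$ gives the degree bound. ∎

Now let $B$ be a divisor of a function field of genus $\gamma$ over $K$, and put $h=\ell(B)$. At a place $P$, the nonzero sections of $\mathcal O(B)$ have vanishing orders $0\le\nu_0<\dots<\nu_{h-1}\le\deg B$. Put $\operatorname{wt}_B(P)=\sum_l(\nu_l-l)$. Call $P$ *ordinary* for $B$ if this weight is $0$, or equivalently if
$$\ell(B-cP)=(h-c)^+\qquad\text{for all }c\ge0 .$$
The inequality $\ge$ holds at every place. Put
$$R(B)=h\big(\deg B+(h-1)(\gamma-1)\big).$$
Riemann–Roch gives $\deg B\le h+\gamma-1$. Hence $R(B)\le\gamma h^2$, with equality if $B$ is nonspecial.

**Lemma 2** (cf. [9]). *If $\gamma\le1$, or $p=0$, or $\deg B\le p$, then at most $\gamma h^2$ places are not ordinary for $B$. If $p=0$ or $\deg B<p$, then $\sum_P\operatorname{wt}_B(P)=R(B)$.*

*Proof.* If $h=0$ or $\gamma=0$, every place is ordinary and $R(B)=0$. If $\gamma=1$ and $h\ge1$, a non-ordinary place satisfies $B\sim hP$. This has at most $h^2$ solutions in any characteristic.

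Now let $\gamma,h\ge1$, and suppose $p=0$ or $\deg B\le p$. Take a basis $f_0,\dots,f_{h-1}$ of sections. In local coordinates $u$ and local trivializations, the Wronskians $\det(d^sf_l/du^s)_{0\le s,l<h}$ glue to a section of $\mathcal O(hB+\binom h2W)$, where $W$ is canonical. This line bundle has degree $R(B)$.

In a basis with $f_l=u^{\nu_l}+\cdots$ at $P$, the Wronskian is
$$\prod_{s<l}(\nu_l-\nu_s)\;u^{\operatorname{wt}_B(P)}+\text{higher terms}.$$
The displayed coefficient is nonzero unless $\deg B=p>0$ and $B\sim pP$. The latter holds for only finitely many $P$, because the curve embeds in its Jacobian, whose $p$-torsion is finite.

So the Wronskian is a nonzero section. Its order at $P$ is at least $\operatorname{wt}_B(P)$, with equality everywhere if $p=0$ or $\deg B<p$. ∎

## 3. Proof of Theorem A

Put $D_j=\sum_{k\le j}a_kQ_k$. For $k\le j$, the place $Q_k$ is totally ramified over $F_k$, and $F_k\subseteq F_j$. Hence $D_{j-1}$ and $D_j$ are both invariant under $\operatorname{Gal}(F/F_j)$. We construct the sets $E_j$ and prove by induction on $j$ that
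$$i_C(D_j)=b_j(C)^+\qquad\text{for all }C\in X/X_j.\tag{6}$$
For $j=n$, this gives (3) by (5).

For $\alpha\in\mathbb P^1(K)$, put $\mu_\alpha=\mu_k$ if $\alpha=\alpha_k$, and $\mu_\alpha=0$ otherwise. If $Q$ lies above $\alpha$, the equation for $y_\chi$ gives
$$v_Q(y_\chi)=e(Q|\alpha)\big(\mu_\alpha(\chi)-|\chi|\,\delta_{\alpha,\infty}\big),$$
where $\delta$ is the Kronecker symbol. This holds whether or not $\infty$ is one of the $\alpha_k$.

**The case $j=0$.** We have $A_0(0,\chi)=-|\chi|\cdot(\infty)$. Lemma 1 gives $i_{\{\chi\}}(0)=(|\chi|-1)^+=t(\chi)$.

**The linear systems at step $j\ge1$.** Let $C=\chi+X_j$ and $A=A_j(D_{j-1},\chi)$. For $k\le j$, let $P_k$ be the place of $F_j$ below $Q_k$. If a place $P$ of $F_j$ lies above $\alpha$ with ramification index $\varepsilon_P$, then
$$v_P(A)=\Big\lfloor\varepsilon_P\Big(\mu_\alpha(\chi)+\sum_{k<j}\delta_{P,P_k}\frac{a_k}{e_k}\Big)\Big\rfloor-\varepsilon_P|\chi|\,\delta_{\alpha,\infty}.\tag{7}$$

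Let $j\le l\le n$. Since $X_j\subseteq X_l$, the point $\alpha_l$ does not occur in the equations of $F_j$, and $\varepsilon_P=1$ above it. The floor in (7) above $\alpha_l$ is therefore $\lfloor\mu_l(\chi)\rfloor=0$, just as it is above a point outside $\{\alpha_1,\dots,\alpha_r\}$. Consequently:

> The extension $F_j/K(x)$ and the divisor $A$ do not depend on $\alpha_j,\dots,\alpha_n$. They are determined by the previously chosen points, by $\chi$, by $a_1,\dots,a_{j-1}$, and by $P_1,\dots,P_{j-1}$.

The same computation gives $A_j(D_j,\chi)=A+c_j(C)P_j$. Put $B_C=W_j-A$. By Lemma 1, for all positions of the $\alpha_k$,
$$i_C(D_{j-1})=\ell(B_C),\qquad i_C(D_j)=\ell\big(B_C-c_j(C)P_j\big).\tag{8}$$

**The exceptional set.** Fix one representative $\chi$ in each coset $C$. Let $(a_1,\dots,a_{j-1})$ range over $\mathbb N^{j-1}$. For $k<j$, let $P_k$ range over the $m/e_k$ places of $F_j$ above $\alpha_k$. Define $E_j$ to be the set of points of $\mathbb P^1(K)$ lying below a place that is not ordinary for one of the resulting divisors $B_C$. By the observation above, $E_j$ depends only on the previously chosen points.

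To bound $|E_j|$, complete the list of points in any way. Lemma 1 gives
$$e_j\deg B_C\le 2g-2-\sum_{k<j}a_k .$$
So $\ell(B_C)=0$, and all places are ordinary, unless $\sum_{k<j}a_k\le2g-2$. There are $\binom{2g+j-3}{j-1}$ such tuples. If $e_j(p+1)>2g-2$, the same inequality gives $\deg B_C\le p$. Thus Lemma 2 applies in every case of (2).

For each choice of the $a_k$ and $P_k$, equations (5) and (8) give $\sum_C\ell(B_C)=i(D_{j-1})\le g$. That choice therefore contributes at most $g_j\sum_C\ell(B_C)^2\le g_jg^2$ non-ordinary places. Hence $|E_j|\le N_j$.

**The induction step.** Since $D_{j-1}$ is invariant under $\operatorname{Gal}(F/F_{j-1})$, equation (5) and the induction hypothesis give
$$\ell(B_C)=i_C(D_{j-1})=\sum_{C'\subseteq C}b_{j-1}(C')^+ .$$
If $\alpha_j\notin E_j$, then $P_j$ is ordinary for $B_C$. By (8),
$$i_C(D_j)=(\ell(B_C)-c_j(C))^+=b_j(C)^+ .$$
This proves (6).

Without (2), and for arbitrary positions, we still have $\ell(B_C-cP_j)\ge(\ell(B_C)-c)^+$. The same induction then gives $\ge$ in (3). ∎

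**Proof of (1).** Let $V_j(S)$ be the expression maximized in (1), with the outer sum restricted to the indices $1,\dots,j$. We claim that $\max_{S\subseteq C}V_j(S)=b_j(C)^+$ for $C\in X/X_j$. This is clear for $j=0$.

For $j\ge1$ we have $V_j(\emptyset)=0$. For nonempty $S\subseteq C$, induction gives
$$V_j(S)=\sum_{C'\subseteq C}V_{j-1}(S\cap C')-c_j(C)\le b_j(C).$$
If $b_j(C)>0$, the union of maximizing subsets of the $C'$ is nonempty, because $c_j(C)\ge0$, and it attains $b_j(C)$. This proves the claim. Summing over $C\in X/X_n$ gives (1). ∎

## 4. Proof of Corollary B

For $C\in X/X_j$, we have $e_j(u-\mu_j(C))\le a_j$ exactly when $u\le c_j(C)$. Hence
$$\#\{\beta\in G_j(C):\beta>a_j\}=(T(C)-c_j(C))^+.\tag{9}$$
Note also that $c_l$ vanishes identically when $a_l=0$.

**Part 1.** Set all coordinates other than $a_j$ to zero. By (3) and (9), $i(a_jQ_j)$ is the number of elements of $G_j(X)$ exceeding $a_j$. It is also the number of gaps exceeding $a_j$. So $G(Q_j)=G_j(X)$.

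**Part 2.** Let $\Gamma'$ be the stated union of graphs. By part 1, it is the graph of a bijection $G(Q_j)\to G(Q_k)$. For $C\in X/X_k$, put
$$u_C=\#\{\beta\in G_j(C):\beta>a_j\},\qquad v_C=\#\{\beta'\in G_k(C):\beta'>a_k\}.$$
By (3), (9) and $u_C\le T(C)$,
$$i(a_jQ_j+a_kQ_k)=\sum_C(u_C-c_k(C))^+=\sum_C(u_C+v_C-T(C))^+ .$$
A decreasing bijection between sets of size $T$ sends exactly $(u+v-T)^+$ of the $u$ largest elements into the $v$ largest. Therefore
$$i(a_jQ_j+a_kQ_k)=\#\{(\beta,\beta')\in\Gamma':\beta>a_j,\ \beta'>a_k\}.$$

Fix $(\beta,\beta')\in\Gamma'$. By the last formula, $\ell(\beta Q_j+a_kQ_k)>\ell((\beta-1)Q_j+a_kQ_k)$ if and only if $a_k\ge\beta'$. So $\beta'$ is the least pole order at $Q_k$ of a function that has pole order $\beta$ at $Q_j$ and no poles outside $\{Q_j,Q_k\}$. Hence $\Gamma'=\Gamma(Q_j,Q_k)$.

**Part 3.** Let $D=\sum a_lQ_l$ and suppose $a_j\ge1$. Lowering $a_j$ by one lowers $c_j(C_j)$ by one and changes no other $c_l(C)$. So it raises $b_j(C_j)$ by one.

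Raising an integer $b$ by one raises $b^+$ by one if $b\ge0$, and leaves $b^+$ unchanged otherwise. Following the recursion through the cosets $C_j+X_k$, we see that $\Phi$ rises by one if $j$ is blocked and is unchanged otherwise. By (3),
$$\ell(D-Q_j)=\ell(D)\iff j\text{ is blocked}.$$
This equivalence also holds if $a_j=0$, because then $1\in\mathcal L(D)\setminus\mathcal L(D-Q_j)$.

The statement on pure gaps follows. So does the statement on $H$, since a vector space over the infinite field $K$ is not a finite union of proper subspaces. ∎

**Example.** Take $r=7$ and $y^4=(x-\alpha_2)^2\prod_{k\ne2}(x-\alpha_k)$, with general $\alpha_k$ and $p\neq2$. Then $e_1=4$, $e_2=2$, $(t(1),t(2),t(3))=(1,2,4)$ and $g=7$. Theorem C and Corollary B give
$$G(Q_1)=\{2,6\}\cup\{1,3,5,9,13\},\qquad G(Q_2)=\{2,4\}\cup\{1,3,5,7,9\},$$
$$\Gamma(Q_1,Q_2)=\{(2,4),(6,2)\}\cup\{(1,9),(3,7),(5,5),(9,3),(13,1)\}.$$

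## 5. Proof of Theorem C

We replace the Wronskian by a degeneration that works whenever $p\ne2$.

**Lemma 3.** *Let $p\ne2$ and $\tau_0\ge\tau_1\ge1$. Let $u,v\in\mathbb N$, not both zero, satisfy $u-v=2(\tau_0-\tau_1)$. Let $U,V$ be monic polynomials of degrees $u,v$, and let $x_1,\dots,x_s\in K$. If the $x_k$ and the roots of $U$ and $V$ are general, the following holds.*

*For all square roots $\phi_k\in K[[x-x_k]]$ of $U/V$ and all $\kappa_k\in\mathbb N$, with sum $\kappa$, the space of pairs of polynomials $(f_0,f_1)$ with*
$$\deg f_0<\tau_0,\qquad\deg f_1<\tau_1,\qquad f_0+f_1\phi_k\equiv0\pmod{(x-x_k)^{\kappa_k}}\quad(1\le k\le s)$$
*has dimension $(\tau_0+\tau_1-\kappa)^+$.*

*Proof.* The claim is that a linear system of $\kappa$ equations has maximal rank. It suffices to treat the finitely many tuples with $\kappa\le\tau_0+\tau_1$.

Let $Z\subset K^{u+v+s}$ parametrize the roots of $U,V$ and the $x_k$, subject only to the $x_k$ being distinct and $U(x_k)V(x_k)\ne0$. The roots may coincide. The choices of the values $\phi_k(x_k)$ form a finite cover $Z'\to Z$. Since $p\ne2$, all coefficients of the $\phi_k$ are regular functions on $Z'$. So the locus where some rank is not maximal is closed in $Z'$ and has closed image in $Z$. As $Z$ is irreducible, it suffices to find one point outside this image.

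Fix distinct $x_1,\dots,x_s,\beta,\beta'\in K$, and let $w^2=(x-\beta)(x-\beta')$. The field $K(x,w)$ is rational. Let $\Theta$ be the pole divisor of $x$ in it, of degree $2$, and let $P_0$ be the place above $\beta'$. In both specializations below, $U/V$ has a square root $\phi\in K(x,w)$. The congruences then say that $f_0+f_1\phi$ vanishes along $\Delta=\sum\kappa_kP_k$, where $P_k$ is one of the two places above $x_k$. Only finitely many divisors $\Delta$ occur.

*Case $\tau_0=\tau_1$.* Here $u=v\ge1$. Let roots cancel so that $U/V=(x-\beta)/(x-\beta')$, and take $\phi=w/(x-\beta')$. The functions $f_0+f_1\phi$ lie in $\mathcal L((\tau_0-1)\Theta+P_0)$. They fill this space, since both have dimension $2\tau_0$. Riemann–Roch in genus $0$ gives the claim.

*Case $\tau_0>\tau_1$.* Specialize so that $U/V=\rho^2w^2$, with $\rho$ monic of degree $\tau_0-\tau_1-1$, and take $\phi=\rho w$. By a dimension count,
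$$\mathcal L((\tau_0-1)\Theta)=\{f_0+hw:\deg f_0<\tau_0,\ \deg h<\tau_0-1\}.$$
The solutions correspond to the elements of $\mathcal L((\tau_0-1)\Theta-\Delta)$ with $\rho\mid h$.

The latter Riemann–Roch space has dimension $(2\tau_0-1-\kappa)^+$, and its subspace $h=0$ has dimension $(\tau_0-\kappa)^+$. So the polynomials $h$ that occur form a space $\mathcal N_\Delta$, independent of $\rho$, with
$$\dim\mathcal N_\Delta=\begin{cases}\tau_0-1&\text{if }\kappa\le\tau_0,\\ (2\tau_0-1-\kappa)^+&\text{if }\kappa>\tau_0.\end{cases}$$

Vanishing at a general point lowers the dimension of a nonzero space of polynomials by one. Choose the roots of $\rho$ one at a time, in general position for all the spaces $\mathcal N_\Delta$. The solution space then has dimension
$$(\tau_0-\kappa)^++(\dim\mathcal N_\Delta-\deg\rho)^+=(\tau_0+\tau_1-\kappa)^+.\qquad∎$$

**Proof of Theorem C.** If $a_k>a_k'$, then $e_k=m/2$, so $X_k=\{0,\eta\}$. This shows that $\kappa_k(\chi)=\kappa_k(\chi+\eta)$.

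Every place in the support of $D$ is totally ramified over $K(x,y_\eta)$. As in (5), $i(D)$ is therefore the sum of $i_C(D)$ over the pairs $C=\{\chi,\chi'\}$ with $\chi'=\chi+\eta$. Fix such a pair, labelled so that $\tau(\chi)\ge\tau(\chi')$.

Let $D'\le D$ be the invariant divisor with coefficient $a_k'$ at every place above $\alpha_k$. For $\psi\in X$, put
$$\omega_\psi=\prod_k(x-\alpha_k)^{n_k(\psi)}\,\frac{dx}{y_\psi}.$$
Lemma 1 with $j=0$ gives
$$\Omega(D')\cap\Omega_C=\{(f_0+f_1\phi)\,\omega_\chi:\deg f_0<\tau(\chi),\ \deg f_1<\tau(\chi')\},$$
where $f_0,f_1\in K[x]$ and $\phi=\omega_{\chi'}/\omega_\chi\in K(x)y_\eta$. After scaling $\phi$ by a constant,
$$\phi^2=\prod_k(x-\alpha_k)^{s_k},\qquad s_k=2\Big(\Big\{\mu_k(\chi)+\frac{a_k'}{e_k}\Big\}-\Big\{\mu_k(\chi')+\frac{a_k'}{e_k}\Big\}\Big),$$
where braces denote fractional parts. Thus $s_k=\pm1$ if $\mu_k(\eta)=\frac12$, which happens for some $k$, and $s_k=0$ otherwise. Also $\sum s_k=2(\tau(\chi)-\tau(\chi'))$.

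Let $Q$ be a place above $\alpha_k$ with coefficient $a_k>a_k'$. Then $s_k=0$, so $\phi$ expands at $Q$ as a unit of $K[[x-\alpha_k]]$. Moreover,
$$v_Q(\omega_\chi)=e_k(n_k(\chi)-\mu_k(\chi))+e_k-1 .$$
Hence $v_Q((f_0+f_1\phi)\omega_\chi)\ge a_k$ if and only if $f_0+f_1\phi\equiv0\pmod{(x-\alpha_k)^{\kappa_k(\chi)}}$.

If $\tau(\chi')\le0$, then $f_1=0$. The solutions $f_0$ form a space of dimension $(\tau(\chi)^+-\sum_k\kappa_k(\chi))^+$, for all positions of the $\alpha_k$.

If $\tau(\chi')\ge1$, Lemma 3 gives the corresponding term of (4) on a dense open set, for all $(\kappa_k)$ at once. This case arises for only finitely many pairs $C$ and tuples $(a_k')$. So one dense open set works for every $D$, and (4) follows.

Finally, suppose one place is marked in each of some fibres, with the totally ramified places numbered first. Then $a_k'=a_k$ when $e_k=m$, and $a_k'=0$ when $e_k=m/2$. Since $(z^+-c)^+=(z-c)^+$ for $c\ge0$, the right side of (4) equals $\Phi(a)$. ∎

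## 6. Proof of Theorem D

For $n=1$, equations (5) and (8) give, for every $\alpha_1$,
$$i(a_1Q_1)=\sum_{C\in X/X_1}\ell(B_C-c_1(C)P_1),\qquad\ell(B_C)=T(C).$$
Each summand is at least $(T(C)-c_1(C))^+$, and $c_1(C)$ takes every value in $\mathbb N$ as $a_1$ varies. Hence

$$\text{(3) holds if and only if }P_1\text{ is ordinary for every }B_C.\tag{10}$$

### Part 1

If $g_1=0$, then $E_1=\emptyset$, so $G(Q_1)$ is independent of $\alpha_1$.

Now let $\gamma=g_1\ge1$. Put $e=e_1$ and $d=m/e\ge2$, and suppose $G(Q_1)$ is independent of $\alpha_1$. By Theorem A, formula (3) then holds for every $\alpha_1$. By (10), all non-ordinary places of all the $B_C$ lie above $\alpha_2,\dots,\alpha_r$. By Riemann–Hurwitz, the number of places of $F_1$ above these points is
$$M=(r-3)d-2\gamma+2 .$$

*Total weight.* We have $p=0$ or $\deg B_C\le(2g-2)/e<p$, so the weight formula of Lemma 2 applies. For $C\ne X_1$, Lemma 1 gives $\ell(W_1-B_C)=\dim(K\cap y_\chi F_1)=0$. So $B_C$ is nonspecial and $R(B_C)=\gamma T(C)^2$. For $C=X_1$, the divisor $B_C$ is canonical and $R(B_C)=\gamma(T(C)^2-1)$. By Cauchy–Schwarz,
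$$\sum_C\sum_P\operatorname{wt}_{B_C}(P)=\gamma\Big(\sum_CT(C)^2-1\Big)\ge\gamma\Big(\frac{g^2}e-1\Big).$$

*Weight at one place.* Put $h=T(C)$. If $\nu_l>l$, then $B_C-\nu_lP$ has dimension $h-l\ge1$ and index of speciality at least $\nu_l-l\ge1$. By Clifford's theorem, the dimension and the index of speciality sum to at most $\gamma+1$. So $\nu_l-l\le(\gamma+1-(h-l))^+$ for all $l$. Summing over $l$ gives $\operatorname{wt}_{B_C}(P)\le\gamma(\gamma+1)/2$.

*Comparison.* There are $e$ cosets $C$, so the two estimates give $g^2-e\le e^2(\gamma+1)M/2$. Put $L=(r-3)d/4+1$. The hypothesis forces $r\ge4$, so $L\ge1$. Since $(\gamma+1)+M/2=2L$, the arithmetic–geometric mean inequality gives
$$g^2-e\le e^2L^2 .$$
On the other hand,
$$2g-2=m\Big(-2+\sum_k\Big(1-\frac1{e_k}\Big)\Big)\ge\frac{m(r-1)}2 .$$
As $d\ge2$, this gives $g-1\ge ed(r-1)/4\ge eL$. Then $g^2-e\ge e^2L^2+2eL+1-e>e^2L^2$, a contradiction.

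### Part 2

Put $s=2(p+1)/5-1$, an odd integer, and consider
$$y^{10}=x^2(x-1)^2\prod_{k=1}^s(x-\alpha_k)^5 .$$
Every configuration of this type takes this form after a change of the coordinate $x$. The place at infinity is totally ramified. We have $e_1=2$ and $2g-2=5(s+1)=2(p+1)$.

The inertia field is $F_1=K(x,z)$ with $z^5=x(x-1)$. It has genus $2$, a single place $P_\infty$ at infinity, and canonical divisor $2P_\infty$. For the nontrivial coset $C$, take $\chi=5\in\mathbb Z/10$, so that $|\chi|=(s+1)/2$. Then (7) gives $A=(2-(p+1))P_\infty$. Hence
$$B_C=(p+1)P_\infty,\qquad\ell(B_C)=p .$$

Since $(2x-1)^2=4z^5+1$, the Hermitian curve $u^{p+1}=v^{p+1}+1$ covers the curve of $F_1$ by
$$2x-1=u^{(p+1)/2},\qquad 4^{1/5}z=v^{(p+1)/5}.$$
At every point of the Hermitian curve, the tangent line has contact order at least $p$. The $p+1$ points on the line at infinity all map to $P_\infty$. Push forward the linear equivalence between these two line sections. This shows that, for every place $P$ of $F_1$, there is a place $P'$ with
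$$pP+P'\sim(p+1)P_\infty .$$
So $\ell(B_C-pP)\ge1$, and no place is ordinary for $B_C$. By (10), formula (3) always fails.

### Part 3

Take $y^{20}=x^5(1-x)^4$, with $\alpha_1=0$ and $\alpha_2=1$. There are only three branch points, so all configurations of this type are equivalent. We have $F=K(u,v)$ with $u^4=x$ and $v^5=1-x$. After multiplying $u$ and $v$ by roots of unity, we may assume that $Q_1$ and $Q_2$ are the points $(u,v)=(0,1)$ and $(1,0)$.

Here $t(\chi)=1$ if $\mu_1(\chi)+\mu_2(\chi)>1$, and $t(\chi)=0$ otherwise. The six characters with $t(\chi)=1$ are
$$(4\mu_1,5\mu_2)=(1,4),\ (2,3),\ (2,4),\ (3,2),\ (3,3),\ (3,4).$$
View them as the edges of a bipartite graph whose vertices are the values of $\mu_1$ and of $\mu_2$. This graph has exactly one cycle, so no subgraph has more edges than vertices.

For $a=(4,5)$, every $c_j(C)$ equals $1$. The maximum in (1) is therefore $0$. However, the differential
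$$(u-1)(v-1)\frac{dx}{u^3v^4}$$
is a combination of the regular differentials belonging to $(3,4)$, $(2,4)$, $(3,3)$ and $(2,3)$, and it vanishes along $4Q_1+5Q_2$. So $i(4Q_1+5Q_2)\ge1$, and (3) fails. ∎
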